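\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{stmaryrd}
\usepackage{url}
\usepackage{hyperref}

\title{An elementary way to integrate Hasse-Schmidt derivations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 13N15; Secondary 12F15, 14L15}
\keywords{Hasse-Schmidt derivations, formal group laws, purely inseparable extensions}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\im}{im}
\newcommand{\gaf}{\widehat{\mathbb{G}}_{\mathrm{a}}}
\newcommand{\gmf}{\widehat{\mathbb{G}}_{\mathrm{m}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Hoffmann and Kowalski that an additively or multiplicatively iterative truncated Hasse-Schmidt derivation on a field expands to a full one with the same iterativity rule. One argument covers both group laws and all separable field extensions. It uses only the binomial formula and basic field theory.
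\end{abstract}

\maketitle

\section{Introduction}
In characteristic $p>0$, the role of Taylor expansions is played by Hasse-Schmidt derivations (\emph{HS-derivations} for short). A formal group law $F$ prescribes how the terms of an HS-derivation should compose, and the additive law $\gaf=X+Y$ gives the classical iterativity rule. The first $p^m$ terms of an $F$-iterative HS-derivation obey a truncated rule $F[m]$. The integration problem asks whether every sequence obeying the truncated rule arises in this way.

For fields and $m=1$, a positive answer was given by Matsumura \cite[Theorem 7]{Mats1} for the additive law, and by Tyc \cite{Tyc} for the multiplicative law $\gmf=X+Y+XY$. Hoffmann and Kowalski \cite{HK} settled both cases for all $m$. Our purpose is to give a simpler proof of their result, in the following form.

\begin{theorem}\label{main}
Let $k\subseteq K$ be a separable extension of fields of characteristic $p>0$, not necessarily algebraic or finitely generated. Suppose that $F$ is a formal group law over $k$, isomorphic over $k$ to $\gaf$ or to $\gmf$, and that $m>0$. Then every $F[m]$-iterative truncated HS-derivation on $K$ over $k$ expands to an $F$-iterative HS-derivation on $K$ over $k$.
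\end{theorem}

\noindent
In \cite{HK} the base field is taken to be perfect, which makes separability automatic. This case is \cite[Theorem 1.1]{HK}. The relative versions \cite[Theorems 4.7 and 4.11]{HK}, for a separable extension $M\subseteq K$, are obtained by putting $k=M$.

There is more earlier work on the additive law. Yanagihara \cite{Yan} determined the iterative HS-derivations of finite length on a field, and the additive case of Theorem \ref{main} can be extracted from Ziegler's construction of canonical $p$-bases \cite{Zieg}. Later, Hoffmann \cite[Theorem 3.8]{Hoff} showed for an arbitrary algebraic group that a canonical basis suffices for integrability.

As in \cite{Mats1,HK,Hoff}, we start from a \emph{canonical element}, that is, an element $x$ on which the truncated derivation acts by translation. In \cite{HK}, it is found by successive corrections, with a different induction for each law. It is then completed by constants to a $p$-basis, and the derivation is lifted along a formally \'etale extension. We replace both steps. First, $x$ is given by a closed formula in the last two terms of the truncated derivation. Second, once $x$ is fixed, the derivation is determined by its field of constants. To pass from $m$ to $m+1$, it is then enough to replace this field by a maximal subfield, in a suitable range, which omits $x^{p^m}$. The sources of the individual devices are given in Remarks \ref{credit1} and \ref{credit2}.

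Section \ref{secdef} contains the definitions and the two textbook facts that we quote. In Section \ref{secalg}, we find a canonical element and show that it generates $K$ over the constants. In Section \ref{secexp}, we shrink the constants and deduce Theorem \ref{main}. Section \ref{seccomp} compares the argument with the earlier ones.

\section{Definitions and Notation}\label{secdef}
\noindent
Throughout, $k\subseteq K$ is an extension of fields of characteristic $p>0$.

\subsection{Group laws and HS-derivations}
A \emph{formal group law} over $k$ is a series $F\in k\llbracket X,Y\rrbracket$ with $F(X,0)=F(0,X)=X$ and $F(F(X,Y),Z)=F(X,F(Y,Z))$. A \emph{homomorphism} $\alpha:F\to F'$ is a series $\alpha\in Xk\llbracket X\rrbracket$ with $\alpha(F(X,Y))=F'(\alpha(X),\alpha(Y))$.

For $m\geqslant 0$ we put $q=p^m$ and, following \cite{HK}, write
$$K[v_m]=K[X]/(X^{q}),\qquad K[v_m,w_m]=K[X,Y]/(X^{q},Y^{q}).$$
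We drop the index from $v_m,w_m$ when only one truncation is involved.

\begin{definition}
An \emph{$F[m]$-derivation} (in full, an $F[m]$-iterative truncated HS-derivation on $K$ over $k$) is a sequence $\partial=(\partial_i:K\to K)_{i<q}$ such that $\partial_0=\id$, the map
$$\partial_v:K\to K[v],\qquad \partial_v(y)=\sum_{i<q}\partial_i(y)v^i$$
is a $k$-algebra homomorphism, and for all $y\in K$ we have
\begin{equation}\label{iter}
\sum_{j<q}\partial_v(\partial_j(y))\,w^j=\sum_{n<q}\partial_n(y)F(v,w)^n.
\end{equation}
Its \emph{field of constants} is $C=\{y\in K:\partial_v(y)=y\}$. An \emph{$F$-derivation} $D=(D_i)_{i\geqslant 0}$ is defined in the same way, with power series in $X,Y$ in place of truncated polynomials in $v,w$. It \emph{expands} $\partial$ if $D_i=\partial_i$ for $i<q$.
\end{definition}

\noindent
The left side of \eqref{iter} is obtained by applying $\partial_v$ to the coefficients of $\partial_w(y)$. The right side is obtained by substituting $F(v,w)$ for $v$ in $\partial_v(y)$, which is legitimate since $F(v,w)^q=0$. So both sides are ring homomorphisms as functions of $y$.

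An identity between power series holds as soon as all its truncations do. Hence a sequence of $F[n]$-derivations for $n\geqslant m$, each a truncation of the next, defines an $F$-derivation.

\subsection{Field extensions}
The proof relies on no outside results other than Zorn's lemma and the following two facts.
\begin{enumerate}
\item[(A)] If $L\subseteq K$ is a subfield, $x\in K$, $n\geqslant 1$, $x^{p^n}\in L$ and $x^{p^{n-1}}\notin L$, then the minimal polynomial of $x$ over $L$ is $T^{p^n}-x^{p^n}$ (see \cite[Chapter V, \S 6]{Lang}).
\item[(B)] The extension $k\subseteq K$ is separable if and only if $k$ and $K^p$ are linearly disjoint over $k^p$. This is Mac Lane's criterion, often taken as the definition (see \cite[Theorem 26.4]{mat}).
\end{enumerate}

\section{Algebraic properties of truncated derivations}\label{secalg}
\noindent
Separability plays no role in this section.

\subsection{Changes of variable}
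The first two lemmas are routine (compare \cite[Sections 2.1 and 3.1]{HK}). They serve only to reduce Theorem \ref{main} to the two standard laws and to the case $\partial_1\neq 0$.

\begin{lemma}\label{subst}
Let $\alpha:F\to F'$ be a homomorphism. If $\partial'$ is an $F'[m]$-derivation, then $\partial_v(y):=\sum_i\partial'_i(y)\alpha(v)^i$ defines an $F[m]$-derivation. The same substitution turns $F'$-derivations into $F$-derivations, and it commutes with truncation.
\end{lemma}
\begin{proof}
Since $\alpha(v)^q=0$, the map $\partial_v$ is a $k$-algebra homomorphism, and $\partial_0=\id$. The coefficients of $\alpha$ lie in $k$, so \eqref{iter} for $\partial$ reads
$$\sum_{i,j}\partial'_i(\partial'_j(y))\alpha(v)^i\alpha(w)^j=\sum_n\partial'_n(y)\alpha(F(v,w))^n.$$
This is \eqref{iter} for $\partial'$ with $\alpha(v),\alpha(w)$ substituted for $v,w$. The computation for power series is identical, and the last assertion is clear.
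\end{proof}

\noindent
From here until the proof of Theorem \ref{main}, we take
$$F=X+Y+cXY,\qquad c\in\{0,1\}.$$
In the rest of this section, $m>0$ and $\partial$ is an $F[m]$-derivation with field of constants $C$. Put $u=1+cv$, so that $u^q=1$ and $F(v,w)=v+uw$. Comparing the coefficients of $w^j$ in \eqref{iter} gives
\begin{equation}\label{key}
\partial_v(\partial_j(y))=u^j\sum_{n=j}^{q-1}\binom{n}{j}\partial_n(y)\,v^{n-j}\qquad (0\leqslant j<q).
\end{equation}
Each of the next three statements comes from \eqref{key} by a suitable choice of $j$.

\begin{lemma}\label{frob}
If $\partial_1=0$, then $\partial_n=0$ whenever $p\nmid n$, and $(\partial_{pi})_{i<q/p}$ is an $F[m-1]$-derivation.
\end{lemma}
\begin{proof}
For $j=1$, formula \eqref{key} gives $n\partial_n(y)=0$ for all $n<q$, which is the first claim. Thus $\partial_v$ takes values in $K[v^p]$. Since $F(v,w)^p=F(v^p,w^p)$, the identification $K[v^p,w^p]\cong K[v_{m-1},w_{m-1}]$ turns \eqref{iter} into the $F[m-1]$-iterativity of $(\partial_{pi})_{i<q/p}$.
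\end{proof}

\subsection{Canonical elements}
We call $x\in K$ \emph{canonical} for $\partial$ if $\partial_v(x)=F(x,v)$ and $1+cx\neq 0$.

\begin{prop}\label{canonical}
If $\partial_1\neq 0$, then $\partial$ has a canonical element.
\end{prop}
\begin{proof}
Choose $t\in K$ with $\partial_1(t)\neq 0$. As $v^q=0$, we have
$$(\partial_v(t)-t)^{q-1}=\partial_1(t)^{q-1}v^{q-1}.$$
The left side is a $K$-linear combination of the elements $\partial_v(t)^i=\partial_v(t^i)$, so one of them has a non-zero coefficient at $v^{q-1}$. Hence there is $y\in K$ with $\partial_{q-1}(y)\neq 0$. Put
$$a=\partial_{q-1}(y),\qquad b=\partial_{q-2}(y).$$
For $j=q-1$ and $j=q-2$, formula \eqref{key} says that
$$\partial_v(a)=u^{-1}a,\qquad \partial_v(b)=u^{-2}(b-av).$$
If $c=0$, then $u=1$, and $x=-b/a$ satisfies $\partial_v(x)=x+v$. If $c=1$, then $x=a^{-1}-1$ satisfies $1+x\neq 0$ and $\partial_v(x)=(1+v)(1+x)-1=F(x,v)$.
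\end{proof}

\subsection{Generation over the constants}
\begin{prop}\label{generate}
If $x$ is canonical for $\partial$, then $K=C[x]$, $x^q\in C$ and $x^{q/p}\notin C$.
\end{prop}
\begin{proof}
Put $s=1+cx\neq 0$, so that $\partial_v(x)=x+sv$ and $\partial_v(s)=us$. If $r$ is a power of $p$, then $\partial_v(x^r)=x^r+s^rv^r$. This shows that $x^q\in C$ and $x^{q/p}\notin C$.

We prove that each non-zero $y\in K$ lies in $C[x]$ by induction on the degree $n<q$ of $\partial_v(y)$ as a polynomial in $v$. Let $e=\partial_n(y)$ be the leading coefficient. For $j=n$, formula \eqref{key} says that $\partial_v(e)=u^ne$. Hence $\lambda:=e/s^n$ lies in $C$, and $\partial_v(\lambda x^n)=\lambda(x+sv)^n$ has the same leading term $ev^n$ as $\partial_v(y)$. So either $y-\lambda x^n=0$, or $\partial_v(y-\lambda x^n)$ has degree less than $n$. In both cases $y\in C[x]$.
\end{proof}

\begin{remark}\label{credit1}
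For $m=1$ and $c=0$, taking a quotient of two consecutive derivatives is Matsumura's device \cite[Theorem 27.3]{mat}. For $c=1$, Proposition \ref{canonical} also follows from the well-known description of $\mu_q$-actions as gradings (see e.g.\ \cite[Section 3]{Brion}). The induction on the degree in Proposition \ref{generate} is adapted from the standard treatment of locally finite iterative derivations (see e.g.\ \cite[Section 2]{CML}).
\end{remark}

\section{Expanding truncated derivations}\label{secexp}
\noindent
We now reverse the point of view and recover a truncated derivation from its constants and its canonical element.

\subsection{Shrinking the constants}
Fix $x\in K$. The following definition names the conclusion of Proposition \ref{generate}.

\begin{definition}
A field $L$ with $k\subseteq L\subseteq K$ has \emph{level} $n\geqslant 1$ (with respect to $x$) if
$$K=L(x),\qquad x^{p^n}\in L,\qquad x^{p^{n-1}}\notin L.$$
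\end{definition}

\begin{lemma}\label{translate}
If $L$ has level $n$, then there is a unique $L$-algebra homomorphism $K\to K[v_n]$ sending $x$ to $F(x,v_n)$, and it is an $F[n]$-derivation.
\end{lemma}
\begin{proof}
Write $v=v_n$ and $w=w_n$. By (A), we have $K\cong L[T]/(T^{p^n}-x^{p^n})$. Since $F(x,v)=x+(1+cx)v$ has $p^n$-th power $x^{p^n}$, the homomorphism exists and is unique. It is the identity modulo $v$. The two sides of \eqref{iter} are $L$-algebra homomorphisms in $y$, and they send $x$ to $F(F(x,v),w)$ and $F(x,F(v,w))$ respectively. These elements are equal, so \eqref{iter} holds on $K$.
\end{proof}

\noindent
The next lemma is the only place where separability is used.

\begin{lemma}\label{shrink}
If $k\subseteq K$ is separable, then every field $L$ of level $n$ contains a field of level $n+1$.
\end{lemma}
\begin{proof}
Put $z=x^{p^n}$. Then $z\in L\cap K^p$, and $z\notin L^p$ because $x^{p^{n-1}}\notin L$.

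We claim that $z$ does not lie in the compositum $kL^p$ either. Choose a basis of $k$ over $k^p$ containing $1$. Since $k^p\subseteq L^p$, we have $kL^p=L^p[k]$, and this field is spanned by the basis over $L^p$. By (B), the basis is linearly independent over $K^p$. So if $z$ were an $L^p$-linear combination of its elements, that combination would have to be $z\cdot 1$. This would give $z\in L^p$, and the claim follows.

By Zorn's lemma, there is a field $L'$ which is maximal subject to
$$kL^p\subseteq L'\subseteq L,\qquad z\notin L'.$$
Let $y\in L\setminus L'$. Maximality gives $L'\subsetneq L'(z)\subseteq L'(y)$, and $[L'(y):L']=p$ by (A). Therefore $y\in L'(z)$. Thus $L=L'(z)$, and so $K=L'(x)$. Finally, $x^{p^{n+1}}=z^p\in L'$ and $x^{p^n}=z\notin L'$.
\end{proof}

\subsection{The integration theorem}
\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{subst}, applied to an isomorphism and to its inverse, we may assume that $F=X+Y+cXY$ with $c\in\{0,1\}$. Let $\partial$ be an $F[m]$-derivation.

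Suppose first that $\partial_1\neq 0$. By Propositions \ref{canonical} and \ref{generate}, there is a canonical element $x$, and the field of constants $C$ has level $m$ with respect to it. Lemma \ref{shrink} yields a chain
$$C=L_m\supseteq L_{m+1}\supseteq L_{m+2}\supseteq\ldots\supseteq k$$
in which $L_n$ has level $n$. Let $\varphi_n:K\to K[v_n]$ be the $F[n]$-derivation attached to $L_n$ by Lemma \ref{translate}. By uniqueness, $\varphi_m=\partial_{v_m}$. Both $\varphi_n$ and the truncation of $\varphi_{n+1}$ fix $L_{n+1}$ and send $x$ to $F(x,v_n)$, so they agree on $K=L_{n+1}(x)$. Hence the maps $\varphi_n$ define an $F$-derivation expanding $\partial$.

The case $\partial_1=0$ follows by induction on $m$, starting from $m=0$, where the trivial derivation $D_X(y)=y$ is an expansion. Indeed, by Lemma \ref{frob} and the theorem for $m-1$, some $F$-derivation $D'$ expands $(\partial_{pi})_{i<q/p}$. Since $X^p$ is an endomorphism of $F$, Lemma \ref{subst} shows that $D_X(y)=\sum_iD'_i(y)X^{pi}$ is an $F$-derivation. It expands $\partial$, because $\partial_n=0$ for $p\nmid n$.
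\end{proof}

\begin{remark}\label{credit2}
Defining a higher derivation on a simple purely inseparable extension by translating the generator is classical (see e.g.\ \cite{Weis}). The last paragraph of the proof of Lemma \ref{shrink} is the usual exchange argument behind $p$-independence, applied to a single element. For HS-derivations with no iterativity condition, Tirado Hern\'andez \cite{Tir} also integrates one power of $p$ at a time, using $p^e$-bases obtained from linear disjointness.
\end{remark}

\begin{remark}
The separability assumption cannot be removed. Take $K=\mathbb{F}_p(x)$ with $x$ transcendental, and $k=\mathbb{F}_p(x^q)$. Lemma \ref{translate} gives an $F[m]$-derivation with $\partial_1\neq 0$. On the other hand, an $F$-derivation $D$ over $k$ satisfies $(D_X(x)-x)^q=0$ in the domain $K\llbracket X\rrbracket$, so it is trivial.
\end{remark}

\section{Comparison with earlier proofs}\label{seccomp}
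\noindent
The argument above dispenses with three parts of the proof in \cite{HK}.
\begin{enumerate}
\item The inductive constructions of canonical elements \cite[Propositions 4.5 and 4.10]{HK} rest on a computation of the $p$-fold composites of the maps $\partial_i$. They also need the equality $\im d=\ker d^{p-1}$ for a non-zero derivation $d$ with $d^p=0$ (as does \cite{Yan}), and a linear independence theorem for the iterates of a derivation. All this is replaced by the formulas $x=-b/a$ and $x=a^{-1}-1$.
\item The equality $[K:C]=p^m$ is proved in \cite[Section 3.4]{HK} through a tower of fields of constants, the Verschiebung and a passage to the separable closure. Here it follows from Proposition \ref{generate}, that is, from cancelling leading terms.
\item The final step in \cite{HK}, and in \cite[Theorem 3.8]{Hoff}, builds an adapted $p$-basis. It then quotes the theorems that a $p$-basis of a separable extension is algebraically independent, that $K$ is formally \'etale over the field it generates, and that iterative derivations lift along such extensions \cite[Theorems 26.8 and 27.2]{mat}. Lemmas \ref{translate} and \ref{shrink} take the place of the construction and of these theorems.
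\end{enumerate}
The degree formula of \cite{HK} holds for every truncated group law, whereas we obtain it only for the two laws that Theorem \ref{main} concerns. Formula \eqref{key} depends on $F$ being linear in $Y$, so our argument does not address the integration problem for other formal group laws \cite[Question 4.1]{HK}.

\end{document}
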